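\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\mysec}[2]{%
\section*{\normalsize\hfil\sc #1. #2\hfill}%
\setcounter{section}{#1}\setcounter{theo}{0}\setcounter{equation}{0}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Proof}{\par\noindent{\em Proof. }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\refname}{\normalsize\hfil\sc References\hfill}

\begin{document}

\begin{center}
{\Large\sf A short proof of the Daugavet equation\\[3pt]
for operators not fixing a copy of $C(S)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small\noindent{\sc Abstract.}
Weis and Werner showed that $\|\Id+T\|=1+\|T\|$ whenever $S$ is a perfect
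compact metric space and the operator $T$ on $C(S)$ fixes no copy of
$C(S)$. We derive this from a single perturbation of an almost norming
function. Neither representing measures nor the averaging construction of
Kadets and Popov are needed.
\end{quote}

\mysec{1}{Introduction}

The {\em Daugavet equation\/} for a bounded linear operator $T$ on a Banach
space is the identity
\begin{equation}\label{DE}
\|\Id+T\|=1+\|T\|.
\end{equation}
It was found by Daugavet \cite{Daug} for compact operators on $C[0,1]$, and
Foia\c{s} and Singer \cite{FoiSin} passed from compact to weakly compact
operators. One says that $T$ {\em fixes a copy\/} of a space $E$ if it is
bounded below on some subspace isomorphic to~$E$. This note gives a new
proof of the following theorem of Weis and Werner \cite{WW}.

\begin{theo}\label{T1}
Suppose that the compact metric space $S$ has no isolated points. Then
{\rm(\ref{DE})} holds for every bounded linear operator
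$T\colon C(S)\to C(S)$ that fixes no copy of $C(S)$.
\end{theo}

There are two proofs in \cite{WW}. One uses Kalton's measurable
decomposition of the representing kernel and Milutin's theorem, the other
Rosenthal's theorem on operators whose adjoints have nonseparable range.
Shvidkoy \cite{Shv} obtained the result by combining Rosenthal's theorem
with his own on operators not fixing a copy of~$\ell^1$.

The simplest earlier proof that we know of, and the closest to ours, is due
to Kadets and Popov \cite{KadPop}. It starts from the fact that every
nonvoid open set supports norm-one functions $f$ for which $\|Tf\|$ is
arbitrarily small; operators with this property are now called
{\em $C$-narrow}. The main step is to show that $f$ may be taken
nonnegative \cite[Lemma~1.4]{KadPop}. This is done by constructing many such
functions inductively on nested open sets and approximating their average
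by a nonnegative function. The result is then used to splice two functions
on a set where they are nearly constant, and the errors are estimated. See
\cite[Section~3]{KSW} for the splicing, and \cite[Section~3]{BKSSW} for a
vector-valued version of the averaging.

We take over the starting point of Kadets and Popov, as well as Daugavet's
idea of altering an almost norming function $g$ on a small set. The rest is
replaced by one observation: if $m$ is the infimum of $|g(s)|$ over the
pairs $(g,s)$ at which $T$ nearly attains its norm, then $m\le m^2$. To see
this we add to $g$ a multiple of one function $f$, whose sign is irrelevant.
Another multiple of the same $f$ then gives~(\ref{DE}). There is no
induction, averaging or truncation, and no control of oscillations.
Section~2 contains the whole proof. Section~3 records a quantitative form
and the nonmetrizable case.

For an open set $U\subset S$ let $C_0(U)$ be the space of those $f\in C(S)$
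that vanish off~$U$. The hypotheses of the theorem enter only through the
next lemma, which is well known and is proved below for completeness.

\begin{lemma}\label{L1}
If $S$ is as in Theorem~{\rm\ref{T1}} and $U\subset S$ is open and nonvoid,
then $C_0(U)$ contains an isometric copy of $C(S)$.
\end{lemma}

Apart from the theorems of Tietze and Urysohn we quote two textbook facts.
A nonvoid compact metric space without isolated points contains a
homeomorphic copy of the Cantor set \cite[Th.~6.2]{Kech}, and every
separable Banach space embeds isometrically into $C[0,1]$ (the Banach--Mazur
theorem, see \cite[Section~1.4]{AK}). The scalars may be real or complex
throughout.

\mysec{2}{Proof of Theorem 1.1}

We begin with Lemma~\ref{L1}. The set $U$ contains the closure of a small
open ball, and hence a Cantor set~$\Delta$. Binary expansions map $\Delta$
continuously onto $[0,1]$; extend this map to a continuous
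$\varphi\colon S\to[0,1]$. Let $\psi\colon S\to[0,1]$ be continuous, equal
to $1$ on $\Delta$ and to $0$ off~$U$. Then
$u\mapsto\psi\cdot(u\circ\varphi)$ is a linear isometry of $C[0,1]$ into
$C_0(U)$. Since $C(S)$ is separable, it embeds isometrically into $C[0,1]$,
and the lemma follows.

Now let $T$ fix no copy of $C(S)$. By the lemma, $T$ is not bounded below on
$C_0(U)$ for any nonvoid open~$U$. A function in $C_0(U)$ of norm one attains
its maximum modulus in $U$, and we may multiply it by a scalar of modulus
one. So for each such $U$ and each $\eps>0$ there are $f\in C_0(U)$ and
$s\in U$ with
\begin{equation}\label{narrow}
\|f\|=f(s)=1,\qquad \|Tf\|\le\eps .
\end{equation}

Fix $c<\|T\|$ and put
\[
m=\inf\bigl\{\,|g(s)| : \|g\|\le1,\ s\in S,\ |Tg(s)|>c\,\bigr\}.
\]
Some $g$ with $\|g\|<1$ satisfies $\|Tg\|>c$, so $0\le m<1$. Let $m<r<1$. By
the definition of $m$ there are a function $g$ with $\|g\|\le1$ and an
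$\eps>0$ such that the open set
\[
U=\bigl\{\,t\in S : |g(t)|<r,\ |Tg(t)|>c+\eps\,\bigr\}
\]
is nonvoid. Choose $f$ and $s$ as in (\ref{narrow}). Since $|g|<r$ on $U$
and $f=0$ off $U$, the function $h=g+\lambda f$ has norm at most $1$
whenever $|\lambda|\le1-r$. We use two values of~$\lambda$.

First take $\lambda=-(1-r)g(s)$. Then $h(s)=rg(s)$ and
$|Th(s)|\ge|Tg(s)|-\eps>c$. Thus $(h,s)$ competes in the definition of $m$,
and
\begin{equation}\label{first}
m\le r|g(s)|\le r^2 .
\end{equation}

Next take $|\lambda|=1-r$ with $|\lambda+Tg(s)|=1-r+|Tg(s)|$. Then
\begin{align}
\|\Id+T\| &\ge |h(s)+Th(s)| \notag\\
&\ge |\lambda+Tg(s)|-|g(s)|-|Tf(s)| \label{second}\\
&\ge 1+c-2r. \notag
\end{align}

Let $r$ decrease to $m$. From (\ref{first}) we get $m\le m^2$, so $m=0$, and
(\ref{second}) becomes $\|\Id+T\|\ge1+c$. As $c<\|T\|$ was arbitrary,
$\|\Id+T\|\ge1+\|T\|$. The opposite inequality is the triangle inequality.
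\eop

\mysec{3}{Operators that fail the Daugavet equation}

If the infimum is suitably modified, the same argument tells us how far from
zero $T$ stays on some $C_0(U)$ when (\ref{DE}) fails.

\begin{prop}\label{P1}
Let $S$ be a compact Hausdorff space, $T$ a bounded linear operator on
$C(S)$ and $\gamma>0$. If $\|\Id+T\|<1+\|T\|-2\gamma$, then there is a
nonvoid open set $U\subset S$ such that $\|Tf\|\ge\gamma\|f\|$ for all
$f\in C_0(U)$.
\end{prop}

\Proof
Suppose not. Then (\ref{narrow}) can be met with $\eps=\gamma$ for every
nonvoid open~$U$. Fix $c<\|T\|-\gamma$ and put
\[
\Phi(g,s)=|Tg(s)|-\gamma|g(s)|,\qquad
m=\inf\bigl\{\,|g(s)| : \|g\|\le1,\ s\in S,\ \Phi(g,s)>c\,\bigr\}.
\]
Some $g$ with $\|g\|<1$ has $\|Tg\|>c+\gamma$, so $0\le m<1$. Given $m<r<1$,
choose $g$ with $\|g\|\le1$ for which
$U=\{t : |g(t)|<r,\ \Phi(g,t)>c\}$ is nonvoid, and take $f$, $s$ and
$h=g+\lambda f$ as before. For $\lambda=-(1-r)g(s)$ we have $h(s)=rg(s)$ and
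\[
\Phi(h,s)\ge|Tg(s)|-\gamma(1-r)|g(s)|-\gamma r|g(s)|=\Phi(g,s)>c .
\]
Hence $m\le r^2$, and again $m=0$. Since $|Tg(s)|>c$ and $\|Tf\|\le\gamma$,
the second choice of $\lambda$ gives $\|\Id+T\|\ge1+c-2r-\gamma$. Letting
$r\to0$ and $c\to\|T\|-\gamma$ we contradict the hypothesis.
\eop

The operators $T=-a\,\Id$ with $0<a\le1$ show that the factor $2$ cannot be
lowered.

The published version of \cite{WW} treats compact Hausdorff spaces $S$
without isolated points and operators fixing no copy of $C[0,1]$. This case
is covered as well. In Section~2 the metric served only to embed $C(S)$ into
$C[0,1]$ and to find a compact set $\Delta\subset U$ that maps continuously
onto $[0,1]$. The embedding is no longer needed, and $\Delta$ comes from the
usual dyadic construction. Starting from $U_\emptyset=U$, choose nonvoid
open sets $U_\sigma$, indexed by the finite words in $0$ and $1$, so that
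$\overline{U_{\sigma0}}$ and $\overline{U_{\sigma1}}$ are disjoint subsets
of~$U_\sigma$. Each point of the compact set
$\Delta=\bigcap_{n\ge1}\bigcup_{|\sigma|=n}\overline{U_\sigma}$ determines
an infinite word. The resulting map $\Delta\to\{0,1\}^{\mathbb N}$ is
continuous, and it is onto by compactness. Hence $C_0(U)$ contains an
isometric copy of $C[0,1]$, and the proof continues unchanged from
(\ref{narrow}).

\begin{thebibliography}{9}\small

\bibitem{AK}
F.~Albiac and N.~J. Kalton,
{\em Topics in Banach Space Theory}. Springer, 2006.

\bibitem{BKSSW}
D.~Bilik, V.~Kadets, R.~Shvidkoy, G.~Sirotkin and D.~Werner,
Narrow operators on vector-valued sup-normed spaces.
{\em Illinois J. Math.} {\bf 46} (2002), 421--441.

\bibitem{Daug}
I.~K. Daugavet,
On a property of completely continuous operators in the space~$C$.
{\em Uspekhi Mat. Nauk} {\bf 18}.5 (1963), 157--158 (Russian).

\bibitem{FoiSin}
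C.~Foia\c{s} and I.~Singer,
Points of diffusion of linear operators and almost diffuse operators in
spaces of continuous functions.
{\em Math. Z.} {\bf 87} (1965), 434--450.

\bibitem{KadPop}
V.~M. Kadets and M.~M. Popov,
The Daugavet property for narrow operators in rich subspaces of $C[0,1]$
and $L_1[0,1]$.
{\em St. Petersburg Math. J.} {\bf 8} (1997), 571--584.

\bibitem{KSW}
V.~M. Kadets, R.~V. Shvidkoy and D.~Werner,
Narrow operators and rich subspaces of Banach spaces with the Daugavet
property.
{\em Studia Math.} {\bf 147} (2001), 269--298.

\bibitem{Kech}
A.~S. Kechris,
{\em Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Shv}
R.~V. Shvidkoy,
Geometric aspects of the Daugavet property.
{\em J. Funct. Anal.} {\bf 176} (2000), 198--212.

\bibitem{WW}
L.~Weis and D.~Werner,
The Daugavet equation for operators not fixing a copy of $C(S)$.
arXiv:math/9606211 (1996). Published in revised form as:
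The Daugavet equation for operators not fixing a copy of $C[0,1]$.
{\em J. Operator Theory} {\bf 39} (1998), 89--98.

\end{thebibliography}

\end{document}
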